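\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Eu}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Half-angles and conformal tetrahedra]{Half-angles and the dual characterization of conformal tetrahedra in constant curvature spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of He, Hu and Lei that a hyperbolic, Euclidean, spherical or ideal hyperbolic tetrahedron is conformal exactly when its dual is. A single ratio of half-angle tangents is computed twice, from two faces of the tetrahedron and from two faces of the dual. This settles both implications in the three compact cases at once. The ideal case follows by adding a small constant to all dihedral angles.
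\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The centers of four mutually externally tangent spheres span a tetrahedron with edge lengths $r_i+r_j$. Such tetrahedra are called conformal. They are the building blocks of the sphere packing metrics of Cooper and Rivin \cite{CR96}, whose global rigidity in Euclidean and hyperbolic background geometry was proved by Xu \cite{Xu20}. Katsuura \cite{Kat21} showed that a Euclidean tetrahedron is conformal if and only if its three sums of opposite dihedral angles agree. See Korotov--K\v{r}\'{\i}\v{z}ek \cite{KK26} for other Euclidean characterizations and for the older literature.

Recently, He, Hu and Lei \cite{HHL26} extended this criterion to spherical, hyperbolic and ideal hyperbolic tetrahedra, and expressed it as a duality. For one implication they use a sphere tangent to the six edges, for an open set of radii, and then continue analytically over the space of admissible radii. For the converse they give a separate argument in each geometry. Their ideal case also uses an extension of Luo's criterion \cite{Luo97} for the Gram matrices of hyperbolic simplices.

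In this paper, we derive the whole theorem from the half-angle formula for a triangle and the derivative of an inverse matrix. The closest earlier method is the proof of the Regge symmetry by Akopyan and Izmestiev \cite{AI19}. Lemma \ref{half} below is essentially the ``ratio'' part of their Lemma 2.1, and the device of carrying half-angle tangents from faces to vertex links is used in their Section 3. The compact cases could also be deduced from the Regge symmetry itself, but the direct argument needs neither the Regge partner of the tetrahedron nor Ivory's lemma. Half-angle tangents appear in the Euclidean converse of \cite{HHL26} as well, and the idea of treating ideal vertices by perturbing the angles comes from that paper. For other relations between edge lengths and dihedral angles, see Mednykh--Pashkevich \cite{MP06} and Rudenko \cite{Rud19}.

\subsection{Main results}

Let $\Delta$ be a tetrahedron with vertices $v_1,\dots,v_4$, and let $F_i$ be the face opposite $v_i$. Write $\ell_{ij}$ for the length of the edge $v_iv_j$ and $\theta_{ij}$ for the dihedral angle between $F_i$ and $F_j$. The dual tetrahedron $\Delta^*$ and the notions of conformality are those of \cite{HHL26}; we recall them in Section \ref{prelim}. We prove the following result, which is Theorem 1.1 together with Corollary 1.3 of \cite{HHL26}.

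\begin{theorem}\label{main}
Let $\Delta$ be a non-degenerate hyperbolic, Euclidean, spherical or ideal hyperbolic tetrahedron. The following are equivalent:
\begin{enumerate}[\upshape(a)]
\item $\Delta$ is conformal;
\item $\theta_{12}+\theta_{34}=\theta_{13}+\theta_{24}=\theta_{14}+\theta_{23}$;
\item $\Delta^*$ is conformal.
\end{enumerate}
\end{theorem}

The main step is a comparison that holds for every compact tetrahedron, conformal or not.

\begin{theorem}\label{compare}
For a non-degenerate compact tetrahedron in $\Hy^3$, $\Eu^3$ or $\Sp^3$, the numbers
$$
(\ell_{13}+\ell_{24})-(\ell_{14}+\ell_{23})\quad\text{and}\quad(\theta_{13}+\theta_{24})-(\theta_{14}+\theta_{23})
$$
are both positive, both zero or both negative.
\end{theorem}

As observed in \cite{HHL26}, Theorem \ref{main} gives global rigidity on a single tetrahedron.

\begin{corollary}\label{rigid}
In each of the four cases, a conformal tetrahedron is determined by its solid angles up to isometry (up to similarity in $\Eu^3$). A conformal tetrahedron with four ideal vertices is regular.
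\end{corollary}

\textbf{Organization.} Section \ref{prelim} contains the definitions and the classical facts that we use. Section \ref{dual} contains the proofs of Theorem \ref{compare}, Theorem \ref{main} and Corollary \ref{rigid}.

\section{Preliminaries}\label{prelim}

We use the following notation.
\begin{enumerate}
\item The letters $i,j,k,l$ stand for $1,2,3,4$ in some order.
\item $s(x)$ is $\sinh x$, $x$ or $\sin x$ in hyperbolic, Euclidean or spherical geometry, respectively.
\item $\langle\cdot,\cdot\rangle$ is the inner product of the ambient space $\R^{3,1}\supset\Hy^3$, $\R^3=\Eu^3$ or $\R^4\supset\Sp^3$. On $\R^{3,1}$ its matrix is $J=\operatorname{diag}(1,1,1,-1)$.
\end{enumerate}

\subsection{Constant curvature geometry}

Consider a non-degenerate triangle with sides $a,b,c$, opposite angles $\alpha,\beta,\gamma$ and semiperimeter $p$. Substituting the law of cosines into $\tan^2\frac\alpha2=\frac{1-\cos\alpha}{1+\cos\alpha}$ gives the classical half-angle formula (see e.g. \cite[Section 5]{AI19})
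\begin{equation}\label{halfangle}
\tan^2\frac{\alpha}{2}=\frac{s(p-b)\,s(p-c)}{s(p)\,s(p-a)}.
\end{equation}
All four factors are positive, by the strict triangle inequalities and because $p<\pi$ on the sphere.

\subsection{Tetrahedra and dual tetrahedra}

A non-degenerate tetrahedron $\Delta$ is the convex hull of four points that are affinely independent in $\Eu^3$, or linearly independent in $\Sp^3$ or in $\overline{\Hy^3}=\Hy^3\cup\partial_\infty\Hy^3$. It is \emph{ideal hyperbolic} if at least one vertex lies in $\partial_\infty\Hy^3$, and \emph{compact} otherwise. In all cases $\theta_{ij}\in(0,\pi)$.

The vertices of the \emph{dual tetrahedron} $\Delta^*$ are the outward unit normals $v_i^*$ of the faces $F_i$. They lie in de Sitter space, $\Sp^2$ or $\Sp^3$, and $\langle v_i^*,v_j^*\rangle=-\cos\theta_{ij}$. So the edge lengths of $\Delta^*$ are
\begin{equation}\label{duallength}
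\ell_{ij}^*=\pi-\theta_{ij}.
\end{equation}

Suppose that $v_i$ is not ideal, and let $\alpha_{ij}=\angle v_kv_iv_l$ be the angle of $F_j$ at $v_i$. The normals $v_j^*,v_k^*,v_l^*$ span a spherical triangle $F_i^*$ in the unit tangent sphere at $v_i$. It is the polar triangle of the link of $v_i$, so
\begin{equation}\label{polar}
\text{the angle of $F_i^*$ at $v_j^*$ is }\pi-\alpha_{ij}.
\end{equation}
Indeed, the two sides of $F_i^*$ through $v_j^*$ have as outward normals the unit tangent vectors at $v_i$ of the edges $v_iv_k$ and $v_iv_l$, and these make the angle $\alpha_{ij}$.

\subsection{Conformal tetrahedra}

A compact tetrahedron is \emph{conformal} if $\ell_{ij}=r_i+r_j$ for some positive numbers $r_1,\dots,r_4$. An ideal hyperbolic tetrahedron is \emph{conformal} if it is a limit of compact conformal hyperbolic tetrahedra. Here a limit means that the vertices converge in $\overline{\Hy^3}$. The dual $\Delta^*$ is \emph{conformal} if $\ell_{ij}^*=r_i^*+r_j^*$ for some positive numbers $r_1^*,\dots,r_4^*$. In the ideal case \cite{HHL26} allows arbitrary real $r_i^*$; our proof covers both conventions.

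\begin{remark}
\upshape
In \cite{HHL26} the limit is taken in the Gromov--Hausdorff sense, necessarily with base points, since $\Delta$ is unbounded. This gives the same notion. In the Klein model, convergence of the vertices implies convergence of their convex hulls, and hence pointed Gromov--Hausdorff convergence. Conversely, move the base points to the center of the model and pass to a subsequence along which the vertices converge. The convex hull of the four limit points, intersected with $\Hy^3$, is then isometric and hence congruent to $\Delta$. So these points are the vertices of a copy of $\Delta$.
\end{remark}

\begin{lemma}\label{additive}
Six real numbers $x_{ij}=x_{ji}$ have the form $x_{ij}=r_i+r_j$ with real $r_i$ if and only if $x_{12}+x_{34}=x_{13}+x_{24}=x_{14}+x_{23}$. In that case
\begin{equation}\label{radii}
r_i=\tfrac12(x_{ij}+x_{ik}-x_{jk}).
\end{equation}
\end{lemma}

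\begin{proof}
If $x_{ij}=r_i+r_j$, then each of the three sums is $r_1+\dots+r_4$, and \eqref{radii} holds. Conversely, if the sums agree, then $x_{ik}-x_{jk}=x_{il}-x_{jl}$, so the right side of \eqref{radii} depends only on $i$. Define $r_i$ by \eqref{radii}. Computing $r_i$ and $r_j$ with the same third index $k$ gives $r_i+r_j=x_{ij}$.
\end{proof}

\section{Dual characterization of conformal tetrahedra}\label{dual}

In this section, we treat compact tetrahedra first and then reduce the ideal case to them.

\begin{lemma}\label{half}
In a hyperbolic, Euclidean or spherical triangle,
$$
\frac{\tan(\alpha/2)}{\tan(\beta/2)}=f_c(a-b),\qquad\text{where}\quad f_c(x):=\frac{s\big(\frac{c+x}{2}\big)}{s\big(\frac{c-x}{2}\big)}.
$$
The function $f_c$ is positive and strictly increasing on $(-c,c)$.
\end{lemma}

\begin{proof}
By \eqref{halfangle}, the ratio equals $s(p-b)/s(p-a)=f_c(a-b)$. Since $c<\pi$ on the sphere, $s$ is positive on $(0,c]$ in all three geometries. Hence $f_c>0$, and the addition formula for $s$ gives $f_c'(x)=\frac12\,s(c)\big/s\big(\frac{c-x}2\big)^2>0$.
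\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
Put $t_{ij}=\tan(\alpha_{ij}/2)$. The faces $F_3=v_1v_2v_4$ and $F_4=v_1v_2v_3$ share the side $v_1v_2$. Let $f$ be the function of Lemma \ref{half} for $c=\ell_{12}$, in the geometry of $\Delta$. Then
$$
\frac{t_{13}}{t_{23}}=f(\ell_{24}-\ell_{14}),\qquad \frac{t_{14}}{t_{24}}=f(\ell_{23}-\ell_{13}).
$$
The dual faces $F_1^*=v_2^*v_3^*v_4^*$ and $F_2^*=v_1^*v_3^*v_4^*$ share the side $v_3^*v_4^*$. Let $g$ be the function of Lemma \ref{half} for $c=\ell_{34}^*$, in spherical geometry. By \eqref{polar}, the half-angle tangent of $F_i^*$ at $v_j^*$ is $1/t_{ij}$. With \eqref{duallength} this gives
\begin{align*}
\frac{t_{13}}{t_{14}}&=g(\ell_{23}^*-\ell_{24}^*)=g(\theta_{24}-\theta_{23}),\\
\frac{t_{23}}{t_{24}}&=g(\ell_{13}^*-\ell_{14}^*)=g(\theta_{14}-\theta_{13}).
\end{align*}
Therefore
\begin{equation}\label{key}
\frac{f(\ell_{24}-\ell_{14})}{f(\ell_{23}-\ell_{13})}
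=\frac{t_{13}\,t_{24}}{t_{14}\,t_{23}}
=\frac{g(\theta_{24}-\theta_{23})}{g(\theta_{14}-\theta_{13})}.
\end{equation}
Since $f$ and $g$ are positive and strictly increasing, both numbers in the theorem have the sign of $t_{13}t_{24}-t_{14}t_{23}$.
\end{proof}

The next lemma is the only additional fact needed for ideal vertices.

\begin{lemma}\label{shift}
Let $\Delta$ be an ideal hyperbolic tetrahedron. For all small $\eps>0$ there are compact hyperbolic tetrahedra $\Delta_\eps$ with dihedral angles $\theta_{ij}+\eps$, such that $\Delta_\eps\to\Delta$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Represent the vertices of $\Delta$ by future-pointing timelike or lightlike vectors $w_i\in\R^{3,1}$, scaled so that $\langle w_i,v_i^*\rangle=-1$. Let $W$ be the matrix with columns $w_i$. The bases $(-w_i)$ and $(v_i^*)$ are dual, so $G=W^TJW$ is the inverse of the Gram matrix of $(v_i^*)$. By the reverse Cauchy--Schwarz inequality, $G_{ii}\le0$ and $G_{ij}<0$ for $i\ne j$.

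Let $A(\eps)$ have diagonal entries $1$ and off-diagonal entries $-\cos(\theta_{ij}+\eps)$. For small $\eps$ put $G(\eps)=A(\eps)^{-1}$, so that $G(0)=G$. From $G'(0)=-GA'(0)G$ we get
$$
G_{ii}'(0)=-\sum_{m\ne n}G_{im}G_{in}\sin\theta_{mn}<0,
$$
because every term of the sum is non-negative and the terms with $m,n\neq i$ are positive. Hence $G_{ii}(\eps)<0$ for all $i$ and all small $\eps>0$.

The map $X\mapsto X^TJX$ into the symmetric matrices is a submersion at $W$: its differential sends $\frac12J(W^T)^{-1}S$ to $S$ for every symmetric $S$. So there are matrices $W(\eps)\to W$ with $W(\eps)^TJW(\eps)=G(\eps)$. For small $\eps>0$ their columns $w_i(\eps)$ are timelike, and by continuity they are linearly independent and future-pointing. Thus they span a compact tetrahedron $\Delta_\eps$, and $\Delta_\eps\to\Delta$.

The basis dual to $(-w_i(\eps))$ has Gram matrix $G(\eps)^{-1}=A(\eps)$. So it consists of the outward unit normals of $\Delta_\eps$, and the dihedral angles of $\Delta_\eps$ are $\theta_{ij}+\eps$.
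\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show (b)$\Leftrightarrow$(c) in all four cases. By \eqref{duallength} and Lemma \ref{additive}, condition (b) holds if and only if $\ell_{ij}^*=r_i^*+r_j^*$ for some real numbers $r_i^*$. These numbers are automatically positive. Indeed, $2r_i^*=\ell_{ij}^*+\ell_{ik}^*-\ell_{jk}^*$. If $v_l$ is not ideal, this is positive by the triangle inequality in $F_l^*$. If $v_l$ is ideal, then $\theta_{ij}+\theta_{ik}+\theta_{jk}=\pi$, so $r_i^*=\theta_{jk}>0$.

It remains to show (a)$\Leftrightarrow$(b).

(Hyperbolic, Euclidean and spherical cases.) By Lemma \ref{additive} and the triangle inequality in the faces, $\Delta$ is conformal if and only if
$$
\ell_{12}+\ell_{34}=\ell_{13}+\ell_{24}=\ell_{14}+\ell_{23}.
$$
By Theorem \ref{compare}, applied to each labeling of the vertices, this is equivalent to (b).

(Ideal hyperbolic case.) Suppose that $\Delta$ is a limit of compact conformal tetrahedra. These satisfy (b) by the hyperbolic case. The face normals, and so the dihedral angles, depend continuously on the vertices. Hence $\Delta$ satisfies (b). Conversely, suppose that $\Delta$ satisfies (b). Then so do the tetrahedra $\Delta_\eps$ of Lemma \ref{shift}, since each of the three sums increases by $2\eps$. By the hyperbolic case they are conformal, and so their limit $\Delta$ is conformal.
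\end{proof}

\begin{proof}[Proof of Corollary \ref{rigid}]
The solid angle at $v_i$ is $\omega_i=\theta_{jk}+\theta_{jl}+\theta_{kl}-\pi$, which is zero if $v_i$ is ideal. Let $\sigma$ be the common value of the sums in (b). Then
$$
\omega_k+\omega_l=2\theta_{ij}+2\sigma-2\pi,\qquad \omega_i+\omega_j=-2\theta_{ij}+4\sigma-2\pi.
$$
Eliminating $\sigma$ gives
$$
\theta_{ij}=\frac{\pi}{3}+\frac{2\omega_k+2\omega_l-\omega_i-\omega_j}{6}.
$$
So the solid angles determine the Gram matrix of the normals $v_i^*$. This matrix determines the normals up to a linear isometry, and hence $\Delta$ up to isometry (up to similarity in $\Eu^3$). If all four vertices are ideal, then every $\theta_{ij}$ equals $\pi/3$, and $\Delta$ is regular.
\end{proof}

\end{document}
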